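# Strong-Coupling $\phi^4$-Theory in $4-\epsilon$ Dimensions: Convergence to All Orders in $1/n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** At every order in $1/n$, the critical exponents of O($n$)-symmetric $\phi^4$-theory are shown to be holomorphic for $2<\operatorname{Re}D<6$. Their $\epsilon$-expansions therefore converge for $|\epsilon|<2$, which includes three dimensions. It follows, order by order in $1/n$, that the renormalized coupling has power behavior at strong bare coupling, and that variational perturbation theory converges geometrically to the exact exponents.

**1.** Kleinert [1] proposed to obtain critical exponents in $D=4-\epsilon$ dimensions from the limit $g_0\to\infty$ of perturbation series in the bare coupling. He assumed that the renormalized coupling behaves like

$$g(g_0)=g^*-{\rm const}\cdot g_0^{-\omega/\epsilon}+\dots \tag{1}$$

and evaluated the limit by variational perturbation theory at two loops. The calculation was later carried to three loops in closed form [2] and to five loops numerically [3]. Its agreement with the $\epsilon$-expansion was studied further in [4]. Convergence has been proved for the anharmonic oscillator and for functions with assumed analyticity properties [5]. For $\phi^4$-theory it has been inferred from extrapolations.

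More is known at large $n$. The exponent $\eta$ has been calculated in any dimension to order $1/n^3$, and $\nu$ and $\omega$ to order $1/n^2$ [6,7]. Brézin [8] used the first order to show that no renormalons occur there, and suggested that this holds at all orders. Holdom [9] expressed a similar expectation for gauge theories.

The low orders do not settle the question. Individual graphs have poles at $D=3$ and at other rational dimensions. In closely related models such poles survive in critical exponents, in one case appearing first at order $1/n^3$ [10]. Renormalizability of the $1/n$-expansion at fixed $D$ [11,12] does not by itself give regularity as $D$ passes through these values.

**2.** In this paper we prove that the poles cancel to all orders, and deduce both (1) and the convergence of the variational approximations.

We use the interaction $(4\pi)^2\lambda_0(\phi^2)^2/4!$ and the minimally subtracted coupling $g$ of [1]. With $u=ng/3$, write the beta function as $u[B(u)-\epsilon]$. The mass and field anomalous dimensions are $\eta_m(u)$ and $\eta(u)$. The loop coefficients of these series are polynomials in $1/n$, and at $n=\infty$ one has $B=\eta_m=u$, $\eta=0$. The fixed point and the exponents are the formal series defined by

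$$B(u^*)=\epsilon,\qquad \omega=u^*B'(u^*),\qquad \eta^*=\eta(u^*),\qquad \eta_m^*=\eta_m(u^*),\qquad \nu^*=\frac1{2-\eta_m^*}. \tag{2}$$

**Theorem 1.** *For every $k$, the coefficient of $n^{-k}$ in $u^*,\omega,\eta^*,\eta_m^*,\nu^*$ is the Taylor series of a function holomorphic in the strip $|\operatorname{Re}\epsilon|<2$. The coefficient of $n^{-k}$ in $B,\eta,\eta_m$ is the Taylor series of a function holomorphic in $|\operatorname{Re}u|<2$.*

Thus at each order in $1/n$ the $l$-loop coefficients are $O(r^{-l})$ for every $r<2$. There is no renormalon growth.

The proof uses the analytic regularization and momentum subtractions of [12]. It also uses the familiar idea that powers of $\phi^2$ are redundant at the critical point [11,13]. The task is to make this idea work throughout a complex neighborhood of each exceptional dimension, including for $\omega$, and to connect the result with minimal subtraction.

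**3.** To state the consequences for strong-coupling theory, put $t=ng_0/3\epsilon$. The function $u(t)=\epsilon t+O(t^2)$ solves

$$t\,\frac{du}{dt}=uF,\qquad F=1-\frac{B(u)}{\epsilon}. \tag{3}$$

For a series $f=\sum f_jt^j$, the $N$th approximant of [1] to $f(\infty)$ is

$$V_N[f](z,q)=\sum_{j=0}^Nf_jz^j\sum_{i=0}^{N-j}\binom{-qj/2}{i}(-1)^i=[\xi^N]\,\frac{f\big(z\xi(1-\xi)^{-q/2}\big)}{1-\xi}, \tag{4}$$

where $[\xi^N]$ denotes the Taylor coefficient. The parameter $q$ is determined from $V_N[F]=0$, and $2\epsilon/q$ approximates $\omega$. The variational parameter $z$ is placed at an extremum or turning point. At $n=\infty$, $q=2$, this point is $z=1$.

**Theorem 2.** *Let $0<\epsilon<2$, let $J$ be a compact interval in $0<z<4/(2+\epsilon)$, and choose $\chi$ with*

$$\max_{z\in J}\big(|1-z|+\epsilon z/2\big)<\chi<1 .$$

*Let $f$ be any of $u$, $\eta$, $\eta_m$, $\nu=1/(2-\eta_m)$, $\nu(2-\eta)$.*

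*(a) Fix $k$ and retain in $B,\eta,\eta_m$ the powers $1,\dots,n^{-k}$, to all loop orders. For sufficiently large $n$, Eq. (1) holds with a convergent series in $g_0^{-\omega/\epsilon}$. For $N\ge N_0$ and $z\in J$, the equation $V_N[F](z,q)=0$ has exactly one root $q_N(z)$ in a fixed neighborhood of $2\epsilon/\omega$, and*

$$\Big|\frac{2\epsilon}{q_N(z)}-\omega\Big|+\big|V_N[f](z',q_N(z))-f^*\big|\le C\chi^N\qquad(z,z'\in J). \tag{5}$$

*Here $\omega$ and $f^*$ are the fixed-point values of the truncated functions. They agree with those of the full theory through order $n^{-k}$. The constants $C,N_0$ do not depend on $n,z,z'$.*

*(b) For the untruncated series and fixed $z,z'\in J$, every coefficient in the $1/n$-expansion of these approximants converges to the exact coefficient, with error $O(\chi^N)$.*

Since (5) is uniform, it covers any rule for choosing the optimum within $J$. In three dimensions with $z=z'=1$, any $\chi>1/2$ is allowed.

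**4.** We turn to the Feynman graphs. The massless theory has the action

$$\mathcal A=\int d^Dx\Big[\tfrac12(\partial\phi)^2+\tfrac i2\sigma\phi^2+\tfrac{nb}{4}\,v\,\sigma^2\Big],\qquad b=\frac{\Gamma(\epsilon/2)\,\Gamma(1-\epsilon/2)^2}{(4\pi)^{D/2}\,\Gamma(2-\epsilon)}. \tag{6}$$

Eliminating $\sigma$ gives $\phi^4$-theory with a bare coupling proportional to $1/v$. In the strip, $b$ is holomorphic and nonzero except for a simple pole at $\epsilon=0$.

A *bubble* is a closed $\phi$-loop with two cubic vertices. Its value is $\Pi(p)=nb\,p^{-\epsilon}/2$. Summing bubbles gives the $\sigma$-propagator

$$\frac{1}{\Pi(p)}\,\frac1{1+vp^\epsilon}. \tag{7}$$

Expansion in $v$ leads to the *critical graphs*. They have $\phi$-lines $p^{-2}$, $\sigma$-lines $1/\Pi$, cubic vertices and $\sigma^2$-vertices. Bubbles built from (6) alone are omitted. We regularize each line $e$ by a factor $p^{-2\Delta_e}$. Unless stated otherwise, $\Delta_e=\Delta$ on the $\sigma$-lines and $\Delta_e=0$ on the others.

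When all $\phi$-lines are shrunk to points, each remaining loop costs a factor $1/n$, and there are finitely many graphs at each order in $1/n$ and $v$. Every subgraph subtracted below has a $\sigma$-line in a loop. Its counterterm is therefore suppressed by $1/n$, and the number of graphs per order stays finite.

The fields have dimensions $d_\phi=1-\epsilon/2$ and $d_\sigma=2$. Later we shall add two fields $\rho,\tilde\rho$ of dimensions $2-\epsilon$ and $2$, with a constant mixed propagator. A one-particle irreducible (1PI) graph $\gamma$ has the degree of divergence

$$\delta(\gamma)=D-\sum_{\rm legs}d+\sum_{\rm vertices}(d_V-D)-2\sum_e\Delta_e, \tag{8}$$

where $d_V$ is the dimension of the vertex operator. For a graph with $\ell$ loops and $I_\sigma$ lines of $\sigma$, this equals an integer plus $(I_\sigma-\ell)\epsilon$ at $\Delta=0$. For example, the one-loop six-point graph has $\delta=2\epsilon-2$, which gives a pole at $D=3$.

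Fix $\epsilon_0$ in the strip. We define a space $\mathcal V(\epsilon_0)$ of local O($n$)-invariant actions that will contain all counterterms.

For $\epsilon_0\ne0$ we work to first order in $v$. The terms of order $v^0$ have dimension $4-\epsilon_0$ at $\epsilon=\epsilon_0$, and those of order $v^1$ have dimension $4$. An operator with $2a$ fields $\phi$, $c$ fields $\sigma$ and $2j$ derivatives has dimension $a(2-\epsilon)+2c+2j$. Up to total derivatives, the possibilities are as follows, always with $a\ge2$.

- At order $v^0$: $(\partial\phi)^2$ and $\sigma\phi^2$; also $(\phi^2)^a$ if $(a-1)(2-\epsilon_0)=2$.
- At order $v^1$: $\sigma^2$; also $(\phi^2)^a$ if $a(2-\epsilon_0)=4$; also $\sigma(\phi^2)^a$, $(\phi^2)^{a-1}(\partial\phi)^2$ and $(\phi^2)^{a-1}\partial^2\phi^2$ if $a(2-\epsilon_0)=2$.

The operator $(\phi^2)^{a-2}(\phi\cdot\partial\phi)^2$ reduces to the last of these by partial integration.

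For $\epsilon_0=0$ we keep all orders in $v$, and $\mathcal V(0)$ is spanned by $(\partial\phi)^2$, $\sigma\phi^2$, $\sigma^2$ and $(\phi^2)^2$.

The essential property is this: apart from $(\partial\phi)^2$, $\sigma\phi^2$ and $\sigma^2$, every operator is either $(\phi^2)^a$ with $a\geq 2$, or is of order $v$ and has the form $\phi^2Q$, with at most one $\sigma$ in $Q$.

**5.** We need the standard description of the singularities of analytically regularized graphs [14]. At nonexceptional Euclidean momenta, the amplitude of a massless graph $G$ with polynomial vertices is meromorphic in $\epsilon$ and the independent $\Delta_e$. Scaleless integrals vanish. The poles are simple and lie on hyperplanes of two kinds.

- *Ultraviolet.* A subgraph $S$ without articulation vertex has $\delta(S)=0,2,4,\dots$. The residue of $S$ itself is a homogeneous polynomial $r_S$ of this degree in its external momenta. The residue of $G$ is the amplitude of $G/S$ with $r_S$ as the new vertex.
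- *Infrared.* The degree of $G/\gamma$ is a nonpositive integer, where $\gamma$ is a connected proper subgraph through which all external momenta can flow.

Consider graphs with vertices from (6) and from $\mathcal V(\epsilon_0)$. Call a 1PI subgraph *resonant* at $\epsilon_0$ if its degree at $\epsilon=\epsilon_0$, $\Delta=0$ is an even nonnegative integer.

Graphs with one leg are scaleless, and two or more legs have total dimension with real part at least $2-\operatorname{Re}\epsilon_0$. By (8), a resonant degree is therefore $0$ or $2$. A polynomial vertex of that degree has the dimension required for membership in $\mathcal V(\epsilon_0)$.

Regard amplitudes as functions of the invariants $x_{ij}=p_i\cdot p_j$, and let $x^*$ be the symmetric point of scale $\mu$. Define

$$Tf=f(x^*)\quad\text{for degree }0,\qquad Tf=\sum x_{ij}\frac{\partial f}{\partial x_{ij}}(x^*)\quad\text{for degree }2 .$$

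Let $R_{\epsilon_0}$ be the forest formula that subtracts all resonant subgraphs with $T$. As usual, it is equivalent to adding local counterterms to the action [15].

For $\epsilon\notin\mathbb Q$, resonance requires $I_\sigma=\ell$. All these $\epsilon$ therefore give the same operation, which we call $R$. A subgraph subtracted by $R$ is also resonant at $\epsilon_0$.

**Lemma 1.** *Apart from its explicit factors of $b$, $R_{\epsilon_0}(G)$ is holomorphic in $\epsilon$ and all $\Delta_e$ at $(\epsilon_0,0)$. The same holds for $R(G)$ at $(\epsilon,0)$, for $\epsilon\notin\mathbb Q$ near $\epsilon_0$.*

*Proof.* It suffices to treat 1PI graphs. Each forest term is a product of amplitudes of reduced graphs. These are $G$ and the members of the forest, each with its maximal forest subgraphs contracted. The reduced graphs have no lines in common, so the product has simple poles.

The degree of an infrared quotient is $\sum d+\sum(d_V-D)$. The first sum runs over the legs attached to $\gamma$, of which there are at least two. The second runs over the vertices outside $\gamma$, and at $\epsilon_0$ it equals $0$ or $\epsilon_0$. The real part of the degree is thus at least $\min(2,\,2-\operatorname{Re}\epsilon_0)>0$. No infrared hyperplane passes through or near $(\epsilon_0,0)$.

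Now take an ultraviolet hyperplane through the point considered, belonging to a subgraph $S$ of a reduced graph. Let $\gamma$ be the union of $S$ with the contracted subgraphs that sit at its vertices. Then $\gamma$ is 1PI and has the same degree as $S$ at that point, so it is resonant.

The forests that produce this pole with this $\gamma$ come in pairs, differing only by the presence of $\gamma$. In one member the residue contains $r_S$. In the other it contains $-Tr_S=-r_S$, with all other factors the same. All residues cancel, so there is no pole. ∎

We shall use three connected functions, evaluated at symmetric momenta of scale $p$. They are $G_2=\langle\phi\phi\rangle$, $G_3=\langle\sigma\phi\phi\rangle$, and the coefficient $G_4$ of $\delta_{i_1i_2}\delta_{i_3i_4}$ in the four-point function. The combination

$$A=-n(4\pi)^{-2}p^D\,G_4/G_2^2$$

is dimensionless and unchanged by rescalings of the fields.

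A bar denotes values calculated from the critical graphs with $R$, at $\mu=1$ and $\Delta=0$. We take $\bar G_2,\bar G_3$ at $v=0$ and write $\bar A=\bar A_0+v\bar A_1+\dots$. At $p=1$ define

$$\bar\eta=2+p\partial_p\ln\bar G_2,\qquad \bar\eta+\bar\eta_m=4+p\partial_p\ln\bar G_3,\qquad \bar\omega=p\partial_p\ln\bar A_1 . \tag{9}$$

Each coefficient of $n^{-k}$ in (9) involves finitely many graphs and is meromorphic in $\epsilon$.

**6.** The cancellation of poles rests on the following fact.

**Lemma 2.** *Calculate $G_2,G_3,A$ from the critical graphs with $R_{\epsilon_0}$, at any $\mu$ and at $\Delta=0$. There is a series $v_*=O(1/n)$, equal to zero if $\epsilon_0\neq0$, such that at $v=v_*$*

$$G_2\propto\bar G_2,\qquad G_3\propto\bar G_3,\qquad A=\bar A_0,\qquad \partial_vA\propto\bar A_1 . \tag{10}$$

*The proportionality factors are $1+O(1/n)$ and independent of $p$. Their coefficients, and those of $v_*$, are meromorphic in $\epsilon$.*

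*Proof.* At each order it suffices to take $\epsilon\notin\mathbb Q$ near $\epsilon_0$.

*Step 1: change of scheme.* Given $\mathcal L\in\mathcal V(\epsilon_0)$, add $\frac i2\tilde\rho(\phi^2-\rho)$ to the Lagrangian. In $\mathcal L$, rewrite $(\phi^2)^a$ as $\rho^a$ and $\phi^2Q$ as $\rho Q$. Apply $R$ to the graphs of this enlarged form of $\mathcal A+\mathcal L$.

The counterterms are local in the four fields. Now integrate out $\rho$ and $\tilde\rho$. Loops of their constant propagator vanish, and trees preserve the dimension counting. The counterterms thus become an element $C(\mathcal L)\in\mathcal V(\epsilon_0)$.

Let $C_0$ be the counterterms of $R_{\epsilon_0}$. Since $C$ raises the loop order, the equation

$$\mathcal L+C(\mathcal L)=C_0$$

can be solved loop by loop, with $\mathcal L$ of relative order $1/n$. The two procedures then have the same bare action, and hence the same Green functions.

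The solution $\mathcal L$ is finite at $\Delta=0$. To see this, consider the $\ell$-loop functions that are 1PI with respect to $\phi$ and $\sigma$. They are finite by Lemma 1 for $R_{\epsilon_0}$. They also equal the $\ell$-loop vertices of $\mathcal L$ plus $R$-renormalized graphs built from its lower-loop vertices. Those graphs are finite by induction and by Lemma 1 for $R$. Hence the $\ell$-loop vertices are finite.

It remains to evaluate the $R$-renormalized graphs of $\mathcal A+\mathcal L$ at $\Delta=0$.

*Step 2: summation of chains.* The terms $(\partial\phi)^2$ and $\sigma\phi^2$ of $\mathcal L$ only multiply lines and cubic vertices by constants. After rescaling $\phi,\rho,\tilde\rho$, the cubic vertices are $\frac i2(\zeta\sigma+\tilde\rho)\phi^2$, with $\zeta=1+O(1/n)$. A bubble between two $\sigma$-lines then has weight $\zeta^2-1$.

A *chain* is a maximal string of $\sigma$-lines, $\rho\tilde\rho$-lines and bubbles. Its value is a constant times a power of its momentum. For chains with the same ends, the exponents differ only by multiples of $\Delta$.

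A single bubble has degree $-\epsilon$ and is not subtracted by $R$. Any subtracted subgraph therefore contains all lines of a given chain, or none, or else contains both vertices of a bubble but only one of its lines. In the last case the other line is contracted to a scaleless loop, and the forest term vanishes.

Thus $R(G)$ depends on a chain only through its constant and its exponent. By Lemma 1 it is holomorphic in the exponent. At $\Delta=0$, chains with the same ends may consequently be added inside renormalized graphs. Their sums are the propagators of the quadratic form

$$\tfrac12\,\sigma'\Pi\sigma'-\tfrac i2\,\tilde\rho\rho,\qquad \sigma'=\zeta\sigma+\tilde\rho .$$

The cubic vertices involve only $\sigma'$, and

$$\langle\rho\,\sigma'\rangle=\langle\rho\,\rho\rangle=0,\qquad \langle\rho\,\sigma\rangle={\rm const}. \tag{11}$$

A graph can therefore contribute only if each $\rho$-leg is joined to an explicit $\sigma$-leg. This may be the external $\sigma$, a leg of a $\sigma^2$-vertex, or a $\sigma$ contained in $Q$.

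*Step 3: counting legs.* The total coefficient of $nb\sigma^2/4$ in $\mathcal A+\mathcal L$ is $v+O(1/n)$. It is proportional to $v$ when $\epsilon_0\ne0$. Let $v_*$ be its zero, and expand in $v-v_*$. We need $G_3$ to zeroth order, and $G_2,G_4$ to first order.

A zeroth-order vertex $\rho^a$ requires at least two explicit $\sigma$-legs. In $G_3$ there is only one. In $G_2$ and $G_4$ they must come from the single first-order vertex. That vertex supplies two only if it is $\sigma^2$, and then $\rho^2$ and $\sigma^2$ close into a disconnected vacuum graph. Hence no zeroth-order vertex $\rho^a$ contributes.

A first-order vertex containing $\rho$ can then be joined only to its own $\sigma$. This gives a scaleless loop, which vanishes.

What remains are the critical graphs, with the fields and the $\sigma^2$-vertex rescaled. This proves (10). ∎

Taking $\epsilon_0\notin\mathbb Q$ and varying $\mu$, we see that $A$ at $v=0$ does not depend on $\mu$. It is a function of $p/\mu$ only, so **$\bar A_0$ is independent of $p$**.

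**7.** We can now prove Theorem 1.

First let $\epsilon_0\ne0$. By Lemma 2, the quantities (9) may be calculated with $R_{\epsilon_0}$. By Lemma 1, all graphs are then holomorphic at $\epsilon_0$. The leading large-$n$ terms of $G_2$, $G_3$ and $\partial_vA$ do not vanish there, since $1/b\ne0$. Every coefficient in (9) is therefore holomorphic in the strip, except possibly at $\epsilon=0$.

We next identify the Laurent series at $\epsilon=0$ with the series (2). With $y=1/v$, the propagator (7) equals

$$\Pi^{-1}\sum_{m\ge1}(-1)^{m+1}y^mp^{-m\epsilon}.$$

The ordinary weak-coupling series is thus obtained from the critical graphs without $\sigma^2$-vertices, by setting $\Delta_e=m_e\epsilon/2$ on each $\sigma$-line and summing over the $m_e$.

Apply $R_0$ to these graphs. The counterterms are combinations of the four operators in $\mathcal V(0)$. After eliminating $\sigma$ we still have $\phi^4$-theory, with some bare coupling and field normalization. Moreover $G_3$ is a $p$-independent multiple of $\langle\phi^2\,\phi\phi\rangle$. The usual renormalization group equations [15] give

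$$p\partial_pA=\hat\beta(A),\qquad p\partial_pG_i=\Phi_i(A)\,G_i\quad(i=2,3). \tag{12}$$

Here $\hat\beta$ and $\Phi_i$ are power series in $A$, $\epsilon$ and $1/n$. They are obtained by expressing the minimally subtracted running coupling through $A=u+O(u^2)$. At the nontrivial zero $A^*$ of $\hat\beta$,

$$\hat\beta'=\omega,\qquad \Phi_2=\eta^*-2,\qquad \Phi_3=\eta^*+\eta_m^*-4 . \tag{13}$$

By Lemma 1, the coefficient of each power of $\epsilon$ in $R_0(G)$ is a polynomial in the $m_e$. For any polynomial $P$, and with $w=y/(1+y)=1/(1+v)$,

$$\sum_{m\ge1}(-1)^{m+1}y^mP(m)=P(y\partial_y)\,w=\sum_{j\ge0}(-v)^jP(-j). \tag{14}$$

The middle expression is a polynomial in $w$, and the outer ones are its expansions in $y$ and in $v$. Furthermore $A=O(\epsilon)$, because each $\sigma$-line carries a factor $1/b$. At every order in $\epsilon$ and $1/n$, Eqs. (12) are therefore polynomial identities in $w$, and may be re-expanded in $v$.

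The right side of (14) is exactly the sum over $j$ insertions of the $\sigma^2$-vertex into the line, since these shift $\Delta_e$ from $0$ to $-j\epsilon/2$. The insertions do not change which subgraphs are resonant at $\epsilon=0$. Hence (12) holds for the critical graphs renormalized by $R_0$ at $\Delta=0$.

Now set $v=v_*$. As $v_*=O(1/n)$, this is a legitimate substitution in series in $1/n$ whose coefficients are Laurent series in $\epsilon$. By Lemma 2, $A$ becomes $\bar A_0$, which is independent of $p$. Thus $\hat\beta(\bar A_0)=0$.

At $n=\infty$, single $\sigma$-exchange gives $\bar A_0=\epsilon+O(\epsilon^2)$, so this is the nontrivial zero. That zero is simple, and hence $\bar A_0=A^*$ to all orders in $1/n$.

Equations (10), (12) and (13) now give $\bar\eta=\eta^*$ and $\bar\eta_m=\eta_m^*$. Differentiating the first equation of (12) with respect to $v$ gives $p\partial_p\bar A_1=\omega\bar A_1$, so $\bar\omega=\omega$. In particular, there are no poles at $\epsilon=0$.

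This proves the assertion for $\eta^*,\eta_m^*,\omega$. It follows for $\nu^*$ because $2-\epsilon\neq0$ in the strip.

From (2) we have $d\ln u^*/d\epsilon=1/\omega$, so that

$$u^*=\frac{n\,\epsilon}{n+8}\,\exp\int_0^\epsilon\Big(\frac1{\omega(\epsilon')}-\frac1{\epsilon'}\Big)d\epsilon' . \tag{15}$$

Since $\omega-\epsilon$ is $O(1/n)$ and $O(\epsilon^2)$, the integrand is holomorphic in the strip at each order in $1/n$. So is $u^*=\epsilon+O(1/n)$.

The function $B$ is the inverse of $u^*$. Each of its $1/n$-coefficients is therefore a polynomial in those of $u^*$ and their derivatives. Finally, $\eta(u)=\eta^*(B(u))$ and $\eta_m(u)=\eta_m^*(B(u))$. This completes the proof of Theorem 1. ∎

**8.** For Theorem 2 we work with the truncated functions, and let $1/n$ range over a small complex disc. All estimates are uniform in this disc and in $z\in J$. Choose $r>1/\chi$ such that $r(|1-z|+\epsilon z/2)<1$ on $J$.

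*Power behavior.* By Theorem 1, $B$ is close to $u$ on any fixed closed disc in $|u|<2$. In such a disc containing $\epsilon$ in its interior, $B-\epsilon$ has a single simple zero $u^*$. Put $s=u/u^*$ and $\kappa=\epsilon/\omega$. Integrating (3) by partial fractions gives

$$t=K\,s\,(1-s)^{-\kappa}e^{H(s)},\qquad K=u^*/\epsilon , \tag{16}$$

where $H$ is holomorphic in the corresponding disc and $H(0)=0$. At $n=\infty$ we have $K=\kappa=1$ and $H=0$.

Inverting (16) near $s=1$ expresses $1-s$ as a convergent power series in $t^{-1/\kappa}$, with nonzero linear term. This proves (1). It also gives

$$f=f^*+a_f\,t^{-1/\kappa}+O(t^{-2/\kappa}), \tag{17}$$

including for $f=F$, where $F^*=0$ and $a_F\ne0$.

*The exact value $q=2\kappa$.* Insert $t=z\xi(1-\xi)^{-\kappa}$ into (16), and write $s=\xi X$ and $1-s=(1-\xi)Y$. This gives

$$KXe^{H(\xi X)}=zY^\kappa,\qquad \xi X+(1-\xi)Y=1 . \tag{18}$$

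At $n=\infty$ the solution is $Y=1/[1-(1-z)\xi]$, $X=zY$, and the Jacobian with respect to $(X,Y)$ is $1/Y$. For $|\xi|\le r$ we have $\operatorname{Re}Y>0$ and

$$|\epsilon s|\le\frac{\epsilon zr}{1-|1-z|r}<2 .$$

By the implicit function theorem and compactness, (18) has a holomorphic solution for $|\xi|\le r$, small $1/n$, and $z$ in a complex neighborhood of $J$. At $\xi=1$ it has $s=1$.

Now (4) is the $N$th partial sum at $\xi=1$ of the Taylor series of $f$ in $\xi$. Cauchy's estimate gives

$$V_N[f](z,2\kappa)=f^*+O(r^{-N}). \tag{19}$$

*Nearby values of $q$.* Put $q=2\kappa\theta$, with $\theta$ in a small complex disc about $1$, of radius at most $1/4$.

Away from $\xi=1$, this change amounts to replacing $z$ in (18) by the nearby value $z(1-\xi)^{-(\theta-1)\kappa}$. Near $\xi=1$ we use the convergent series (17), with $t^{-1/\kappa}=(z\xi)^{-1/\kappa}(1-\xi)^\theta$. The two representations solve the same equation (16) and agree on their overlap. Thus $f$ is bounded and holomorphic in $|\xi|<r$ cut along $[1,r)$, and

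$$f=f^*+a_fz^{-1/\kappa}(1-\xi)^\theta+O(|1-\xi|^{3/2}).$$

The transfer theorem of Flajolet and Odlyzko [16] states that a function holomorphic in such a cut disc, and of size $O(|1-\xi|^\alpha)$ there, has Taylor coefficients $O(N^{-\alpha-1})$. Using it with $\alpha=1/2$ in (4), we obtain

$$N^\theta\big(V_N[f]-f^*\big)=\frac{a_f\,z^{-1/\kappa}}{\Gamma(1-\theta)}+O(N^{-1/4}). \tag{20}$$

*The self-consistent root.* For $f=F$, the limit in (20) has a simple zero at $\theta=1$ and no other zero in the disc. By Rouché's theorem, $h_N(\theta)=N^\theta V_N[F]$ has exactly one zero $\theta_N$ there for large $N$. By the minimum principle, $h_N(\theta)/(\theta-\theta_N)$ is bounded away from zero. With (19),

$$|\theta_N-1|\le C|h_N(1)|=O(Nr^{-N})=O(\chi^N).$$

Equation (20) also shows that $V_N[f]$ is bounded uniformly in $N$ and $\theta$. Its $\theta$-derivative is therefore bounded near $\theta=1$. Replacing $\theta=1$ by $\theta_N$ in (19) costs only $O(\chi^N)$, which proves (5) and part (a).

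The root $q_N$ is simple and hence holomorphic in $1/n$. Its Taylor coefficients through order $n^{-k}$, and those of the approximants, are unaffected by the truncation. Cauchy's estimate in $1/n$, applied to (5), proves part (b). ∎

The known first-order term [6,8]

$$\eta^*=\frac1n\,\frac{2\epsilon\,\Gamma(2-\epsilon)}{\Gamma(1-\epsilon/2)^2\,\Gamma(\epsilon/2)\,\Gamma(3-\epsilon/2)}+O(n^{-2})$$

shows how much room is left. It has a pole at $\epsilon=3$, so the radius of convergence common to all orders lies between $2$ and $3$. For $z=z'=1$, the $1/n$-term of $V_N[\eta]$ is the $N$th partial sum of its $\epsilon$-expansion. The error is then of order $(\epsilon/3)^N$, so convergence cannot in general be faster than geometric.

**9.** In summary, the scaling law assumed in [1] holds at every order in $1/n$ for $2<D<4$. The variational approximants, with $\omega$ determined from the series itself, converge geometrically to the exact coefficients. No assumption about large-order behavior is needed.

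Equation (11) also explains why $\eta$, $\nu$ and $\omega$ are free of the poles at $D=3$ found in related models [10]. In the O($n$) theory, every additional operator that can resonate contains a factor $\phi^2$, and such operators drop out at infinite bare coupling.

The results hold order by order in $1/n$, or at large finite $n$ after truncation at any fixed order. They do not prove convergence of the untruncated theory at finite $n$, and they give no new numerical values for $n=1,2,3$. We have also not shown that a real extremum lies in $J$ for every $N$. None is needed, since every point of $J$ gives convergence.
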